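\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Sequential Monte Carlo and Tempering on the Planar Potts Model\\ are Efficient Exactly When the Phase Transition is Continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Sequential Monte Carlo (SMC), simulated tempering and parallel tempering, run with single-site Glauber updates, can cross the phase transition of the $q$-state Potts model on the $L\times L$ torus. For $q\in\{2,3,4\}$, which includes the Ising model, the transition is continuous. We prove that at every target temperature both tempering chains mix in polynomial time from any initial state, and that SMC samples and estimates all normalizing constants in polynomial time. For $q\ge5$ the transition is discontinuous. We prove that for every temperature ladder that crosses it, the tempering chains need time $e^{\Omega(L)}$ to mix, and SMC needs work $e^{\Omega(L)}$ to estimate the normalizing constants along the ladder. The upper bounds come from a general criterion that involves no mixture decomposition, no minimum mode weight and no count of the modes. It asks only that no metastable state have energy much below the equilibrium energy. We verify it uniformly in the temperature, including the whole near-critical range.
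\end{abstract}

\section{Introduction}

Local Markov chains sample a low-temperature Gibbs measure badly, because they take exponentially long to pass between modes. The usual remedy is to join the target to infinite temperature by a ladder of intermediate distributions. Sequential Monte Carlo \cite{DDJ}, known in physics as population annealing, carries a population of particles down the ladder once. Simulated tempering \cite{MP} and parallel tempering \cite{Geyer} are Markov chains that move along it in both directions. None of these methods needs to know where the modes are. They are expected to pass through a continuous phase transition and to fail at a discontinuous one.

For tempering, this picture has been confirmed in mean-field models. Madras and Zheng \cite{MZ} proved rapid mixing for the mean-field Ising model, and Bhatnagar and Randall \cite{BR} proved slow mixing for the mean-field three-state Potts model. The general conditions of \cite{WSH,GLR} start from a decomposition into rapidly mixing pieces. Recent work treats multi-well potentials \cite{Son} and bounds the spectral gap through the partition function \cite{Rudzis}. For SMC, Lee and Santana-Gijzen \cite{LSG}, following \cite{Schweizer,PJT,MS}, obtain polynomial bounds when every level is a mixture of log-Sobolev components whose weights are bounded below. They ask whether the minimum weight can be replaced by a measure of how much the weights grow. Han, Iyer and Slep\v cev \cite{HIS} treat potentials with finitely many wells.

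These hypotheses do not fit lattice spin systems. Near the critical point no decomposition into well-separated phases is available. At very low temperature there are exponentially many traps (Remark~\ref{r:traps}). Much is known about Glauber dynamics at a single temperature, both at the critical point \cite{LS,GL} and within one phase \cite{GS,GG}. A ladder, however, passes through every temperature between these regimes. To our knowledge, no polynomial mixing bound was known for tempering with local updates across the phase transition of a finite-dimensional lattice model, even for the Ising model on $\Z^2$.

We prove the expected picture for the Potts model on the two-dimensional torus, for every number of colors. The three algorithms are polynomial at all temperatures when $q\le4$ (Theorem~\ref{t:fast}). They are exponentially slow below the critical temperature when $q\ge5$ (Theorem~\ref{t:slow}). The positive half rests on a general result, Theorem~\ref{t:general}, which replaces the soft decomposition of \cite{LSG} by a one-sided inequality for a single observable, the energy.

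\subsection{Overview of the algorithms}

Let $\Omega$ be a finite set, $\pi_0$ a probability measure with full support, and $H:\Omega\to[0,R]$ an energy. Put $\pi_b=e^{-bH}\pi_0/\pi_0(e^{-bH})$. Given a ladder $0=\beta_0<\dots<\beta_n=\beta$, write $\mu_k=\pi_{\beta_k}$ and $Z_k=\pi_0(e^{-\beta_kH})$. At level $k$ we have a $\mu_k$-reversible Markov kernel $K_k$. We run it in continuous time, with generator $\sL_k=K_k-I$ and semigroup $P_k^t=e^{t\sL_k}$. Thus $P_k^t$ makes a Poisson$(t)$ number of steps of $K_k$.

\medskip
\noindent\textbf{Sequential Monte Carlo} with $N$ particles and mutation time $t$:
\begin{enumerate}
\item Draw $\xi_0^1,\dots,\xi_0^N$ independently from $\mu_0$, and set $\hat Z_0=1$.
\item For $k=0,\dots,n-1$, let $w^i=e^{-(\beta_{k+1}-\beta_k)H(\xi_k^i)}$ and $\hat Z_{k+1}=\hat Z_k\cdot\frac1N\sum_iw^i$. Draw $\hat\xi_{k+1}^1,\dots,\hat\xi_{k+1}^N$ independently from the points $\xi_k^i$, with probabilities proportional to $w^i$. Then draw $\xi_{k+1}^i\sim P_{k+1}^t(\hat\xi_{k+1}^i,\cdot)$ independently.
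\item Output the empirical measures $\eta_k^N=\frac1N\sum_i\delta_{\xi_k^i}$ and the estimates $\hat Z_k$.
\end{enumerate}
With $N=1$ this is \emph{simulated annealing}.

\medskip
\noindent\textbf{Simulated tempering} is a chain on pairs $(x,k)$ with stationary law $c_k\mu_k(x)$. At rate one it updates $x$ by $K_k$. At rate one each, it proposes $k\pm1$ and accepts by the Metropolis rule. We always assume $\frac1{2(n+1)}\le c_k\le\frac2{n+1}$. Estimates of the $Z_k$ with relative error $1/3$ suffice to implement such a chain.

\medskip
\noindent\textbf{Parallel tempering} is a chain on $\Omega^{n+1}$ with stationary law $\Pi=\mu_0\otimes\dots\otimes\mu_n$. Each coordinate $x_k$ is updated by $K_k$ at rate one. Each exchange of $x_k$ and $x_{k+1}$ is proposed at rate one and accepted by the Metropolis rule.

\medskip
Both chains make $O(n)$ moves per unit time.

\subsection{Notation}

We write $\mu(f)=\sum_x\mu(x)f(x)$, and $\mu\wedge\nu$ for the pointwise minimum of two measures. The Dirichlet form at level $k$ is $\sE_k(f)=-\langle f,\sL_kf\rangle_{\mu_k}$. Those of the tempering chains are
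\begin{align*}
\sE_{\rm ST}(F)&=\sum_{k\le n}c_k\sE_k(f_k)+\sum_{k<n}(c_k\mu_k\wedge c_{k+1}\mu_{k+1})\big((f_{k+1}-f_k)^2\big),\qquad f_k=F(\cdot,k),\\
\sE_{\rm PT}(F)&=\sum_{k\le n}\Pi\big(\sE_k(F)\big)+\frac12\sum_{k<n}\sum_x\min\{\Pi(x),\Pi(x^{(k)})\}\big(F(x^{(k)})-F(x)\big)^2.
\end{align*}
In the second line $\sE_k$ acts on the coordinate $x_k$, and $x^{(k)}$ is $x$ with coordinates $k$ and $k+1$ exchanged. The \emph{relaxation time} of a reversible chain is the supremum of $\Var(F)/\sE(F)$. Its total variation mixing time from the worst initial state is at most the relaxation time times $\log(4/\pi_{\min})$, where $\pi_{\min}$ is the least stationary probability.

Following \cite{Schweizer,LSG}, put $g_k=d\mu_{k+1}/d\mu_k$ and
\[
q_{k,k+1}f=g_k\,P_{k+1}^tf,\qquad \hat q_{k,k+1}f=P_k^t(g_kf).
\]
Let $q_{j,k}=q_{j,j+1}\circ\dots\circ q_{k-1,k}$, and define $\hat q_{j,k}$ in the same way. Both are the identity when $j=k$.

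\subsection{The Potts and random-cluster models}\label{s:potts}

Let $\T=(\Z/L\Z)^2$ with $L\ge3$, and let $E$ be its set of $2L^2$ edges. The $q$-state Potts model has $\Omega=\{1,\dots,q\}^\T$, uniform $\pi_0$, and
\[
H(\sigma)=\#\{uv\in E:\sigma_u\ne\sigma_v\}.
\]
For this model $K_k$ is always heat-bath Glauber dynamics, which resamples one uniformly chosen spin given the others. The critical point is $\beta_c=\log(1+\sqrt q)$ \cite{BDC}. For $U\subset\T$, at a given inverse temperature $b$, let
\[
V_U(f)=\pi_b\big(\Var(f\mid\sigma_{\T\setminus U})\big).
\]
The Glauber Dirichlet form is then $\sE(f)=L^{-2}\sum_vV_{\{v\}}(f)$. Distances and diameters are taken in the sup metric of $\T$ or of $\Z^2$. We write $\La_r(v)$ for the ball of radius $r$ about $v$, and $\La_r=\La_r(0)$.

We recall some standard facts from \cite{Grimmett}. Put $p=1-e^{-b}$ and $p_c=1-e^{-\beta_c}>1/2$. Given $\sigma\sim\pi_b$, declare each monochromatic edge open independently with probability $p$, and let $\omega$ be the set of open edges. The joint law $\bP$ is the Edwards--Sokal measure. It gives weight proportional to $(p/(1-p))^{|\omega|}$ to each pair $(\sigma,\omega)$ whose open edges are monochromatic. The law of $\omega$ is the random-cluster measure $\phi_\T$, with weight $(p/(1-p))^{|\omega|}q^{\#\text{clusters}}$. Given $\omega$, the clusters have independent uniform colors. The same definitions apply on any finite graph. We write $\cC(S)$ for the union of the open clusters that meet $S$.

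Let $E_U$ be the set of edges that meet $U$. The wired measure $\phi_U^1$ on subsets of $E_U$ counts only the clusters contained in $U$, and the free measure $\phi_U^0$ counts all clusters. Their limits on $\Z^2$ are $\phi^1$ and $\phi^0$. These measures satisfy the FKG inequality and increase with $p$. Given the edges outside $E_U$, the law on $E_U$ lies stochastically between $\phi_U^0$ and $\phi_U^1$. Given all other edges, an edge is closed with probability between $e^{-b}$ and $qe^{-b}$. A dual edge is open when the edge it crosses is closed.

Given the \emph{spins} outside $U$, the law of $\omega$ on $E_U$ is $\phi_U^1$ conditioned on a decreasing event, namely that no open path joins outside vertices of different colors. By FKG,
\begin{equation}\label{e:dom}
\text{given $\sigma$ outside $U$, the law of $\omega$ on $E_U$ is stochastically dominated by $\phi_U^1$.}
\end{equation}
Equality holds when the outside spins all have the same color.

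\subsection{Organization of paper}

Section~\ref{s:main} states the results. Section~\ref{s:app} gives two settings in which the general criterion holds, and Section~\ref{s:overview} outlines the argument. Section~\ref{s:bounds} derives bounds for the algorithms from the criterion. Sections~\ref{s:local} and~\ref{s:energy} verify it for $q\le4$, and Section~\ref{s:bottleneck} constructs a bottleneck for $q\ge5$. The main theorems are proved in Section~\ref{s:proofs}.

\section{Main Results}\label{s:main}

We begin with the general criterion.

\begin{assm}\label{a}
There are $C_*\ge1$ and $h_0,\dots,h_{n-1}\ge0$ such that the following hold.
\begin{enumerate}
\item The ladder is equally spaced: $\beta_k=k\Delta$ with $\Delta=\beta/n$.
\item The hottest level satisfies $\Var_{\mu_0}(f)\le C_*\sE_0(f)$ for all $f$.
\item Each level $k<n$ satisfies the \emph{energy inequality}: for all $f$,
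\begin{equation}\label{e:EI}
\mu_k\big(f^2\,(\mu_k(H)-H)\big)\le h_k\,\mu_k(f^2)+C_*\,\sE_k(f).
\end{equation}
\end{enumerate}
We put $\Gamma=\Delta\sum_{k<n}h_k$, $G=e^{\Gamma+2}$ and $D=\max_{k,x}\log(1/\mu_k(x))$.
\end{assm}

\begin{rem}
A probability measure $f^2\mu_k$ with small $\sE_k(f)$ is a metastable state. Inequality \eqref{e:EI} says that the mean energy of such a state is at most about $h_k$ below the equilibrium value. Metastable states of higher energy are not restricted at all. One can think of $\Gamma$ as the area between the equilibrium energy curve and the heating branch of a hysteresis loop.
\end{rem}

\begin{thm}[\bf General criterion]\label{t:general}
Suppose Assumption~\ref{a} holds. Let $\epsilon\in(0,1]$, and suppose
\begin{equation}\label{e:nt}
n\ge(\beta R/\epsilon)^2,\qquad t\ge64\,(C_*DR\beta^2)^2/\epsilon^8.
\end{equation}
\begin{enumerate}
\item If $N\ge2(n+1)G^2$, then for every $k$ and $f$,
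\[
\E\Big[\Big(\frac{\hat Z_k}{Z_k}-1\Big)^2\Big]\le\frac{2(n+1)G^2}N,\qquad
\E\big[(\eta_k^N(f)-\mu_k(f))^2\big]\le\frac{8(n+1)G^2}N\|f-\mu_k(f)\|_{\sup}^2.
\]
\item Simulated and parallel tempering have relaxation time at most $22(n+1)^2G\,(2t+C_*)$.
\item The output of simulated annealing is within $\frac12(e^{2\Gamma+\epsilon^2}-1)^{1/2}$ of $\mu_n$ in total variation.
\end{enumerate}
\end{thm}

The next two theorems are the dichotomy of the title.

\begin{thm}[\bf Continuous transition]\label{t:fast}
There is an absolute constant $a$ with the following property. Consider the Potts model on $\T$ with $q\in\{2,3,4\}$. Let $\beta>0$ and $\epsilon\in(0,1]$, put $M=(L(1+\beta)/\epsilon)^a$, and use the equally spaced ladder with $n=\lceil(2\beta L^2/\epsilon)^2\rceil$.
\begin{enumerate}
\item If $N,t\ge M$, then SMC satisfies $\E[(\eta_n^N(f)-\pi_\beta(f))^2]\le\epsilon^2$ whenever $|f|\le1$. With probability at least $1-\epsilon$, it also satisfies $|\hat Z_k/Z_k-1|\le\epsilon$ for all $k$.
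\item Simulated and parallel tempering have relaxation time and mixing time at most $M$.
\item If $t\ge M$, then the output of simulated annealing is within $\epsilon$ of $\pi_\beta$ in total variation.
\end{enumerate}
\end{thm}

The exponent does not depend on $\beta$. So $\beta$ may approach $\beta_c$ at any rate, or grow polynomially in $L$.

\begin{thm}[\bf Discontinuous transition]\label{t:slow}
Fix $q\ge5$ and $\beta>\beta_c$. There is $c>0$ such that the following hold for all large $L$ and every ladder $0=\beta_0<\dots<\beta_n=\beta$ with $n\le e^{cL}$.
\begin{enumerate}
\item If $N,t\le e^{cL}$, then with probability at least $1-e^{-cL}$, SMC returns $\hat Z_k\le e^{-cL}Z_k$ for some $k$.
\item Simulated and parallel tempering have relaxation time at least $e^{cL}$.
\end{enumerate}
\end{thm}

All three theorems are proved in Section~\ref{s:proofs}.

\begin{rem}
The exponent $a$ given by the proof is large. Planar Potts models can also be sampled by cluster algorithms designed for them \cite{Ullrich}, and our concern is with methods that use only local moves and values of the energy. Theorem~\ref{t:slow}(1) is about normalizing constants and makes no claim about the law of the final particles. We do not treat dimensions above two or other boundary conditions.
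\end{rem}

\section{Applications}\label{s:app}

Both applications use an elementary bound. If $\nu$ is a probability measure, $\psi$ takes values in $[0,R]$ and $\alpha>0$, then
\begin{equation}\label{e:cov}
\big|\nu\big(f^2(\psi-\nu(\psi))\big)\big|\le2R\sqrt{\nu(f^2)\Var_\nu(f)}\le\alpha\,\nu(f^2)+\frac{R^2}\alpha\Var_\nu(f).
\end{equation}
To see this, replace $f^2$ on the left by $(f-\nu(f))(f+\nu(f))$ and apply Cauchy--Schwarz.

\subsection{Soft decompositions}

\begin{proposition}\label{p:mix}
Suppose $\mu_k=\sum_iw_i\mu^{(i)}$ and $\sum_iw_i\Var_{\mu^{(i)}}(f)\le C_P\,\sE_k(f)$ for all $f$. Then for every $\alpha>0$, inequality \eqref{e:EI} holds with
\[
h_k=\mu_k(H)-\min_i\mu^{(i)}(H)+\alpha\quad\text{and any}\quad C_*\ge R^2C_P/\alpha.
\]
\end{proposition}

\begin{proof}
Apply \eqref{e:cov} with $\nu=\mu^{(i)}$ and $\psi=H$, and average with the weights $w_i$.
\end{proof}

The hypothesis holds when the Dirichlet form decomposes as in \cite{LSG} and each component has Poincar\'e constant at most $C_P$. Suppose further that, over a range of temperatures, each component is tilted by $e^{-bH}$. Then $\frac d{db}\log w_i=\pi_b(H)-\mu^{(i)}(H)$. So, up to the slack $\alpha$, $\Gamma$ is a Riemann sum for $\int\max_i\frac d{db}\log w_i\,db$. This is a bound of the kind suggested in \cite{LSG}: only the growth of the weights matters. It does not contain their theorem, since $\Gamma$ can be large for weights that oscillate while staying bounded below.

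\subsection{The Potts model}

\begin{proposition}\label{p:energy}
There is an absolute constant $a_0$ such that for $q\in\{2,3,4\}$, $L\ge3$, $b\ge0$, $h\in(0,1]$ and all $f$,
\[
\pi_b\big(f^2(\pi_b(H)-H)\big)\le h\,\pi_b(f^2)+(L/h)^{a_0}\,\sE(f).
\]
\end{proposition}

This is proved in Section~\ref{s:energy}. It cannot come from a decomposition with few components, for the following reason.

\begin{rem}\label{r:traps}
Take $b=L$. There are $e^{\Omega(L)}$ configurations made of horizontal monochromatic stripes of width at least two. Glauber dynamics leaves each of them at rate at most $qe^{-2b}$, and no two are adjacent. So $\sE(f)\le qe^{-2b}\pi_b(f^2)$ for every $f$ supported on them. If a decomposition as in Proposition~\ref{p:mix} has fewer components than there are stripe configurations, then some such $f\ne0$ has mean zero under every component. This forces $C_P\ge e^{2L}/q$. Hence either $C_P$ is exponentially large or some weight is exponentially small.
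\end{rem}

\section{Overview of Proof}\label{s:overview}

The upper bounds have three steps.

\begin{enumerate}
\item \emph{From the energy inequality to the algorithms.} After polynomial time, from any initial state, the expected energy is at least $\mu_k(H)-h_k$ minus a small error. Hence the expected annealing weight $\hat q_{j,k}1$ is at most $e^{\Gamma+1}$ at \emph{every} point. This controls the variance of SMC. By reversibility, $\hat q_{j,k}1$ is also the density at level $j$ of a sample of $\mu_k$ that is slowly heated. Heating therefore routes $\mu_k$ to infinite temperature with bounded congestion, which gives the spectral gaps.

\item \emph{Local equilibrium.} We show that in a box of radius $s$, the Poincar\'e constant relative to the full Dirichlet form grows at most like $s^{O(1)}e^{O(s/\ell)}$. Here $\ell$ plays the role of the correlation length. The bound is polynomial in $L$ up to $s=O(\ell\log L)$.

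\item \emph{One-sided comparison.} By \eqref{e:dom}, no boundary condition gives the central edge of a box a lower expected energy than the monochromatic one. For $s$ a large multiple of $\ell\log L$, that value is polynomially close to the equilibrium value. Interfaces only raise the energy, so we never have to show that they disappear.
\end{enumerate}

For $q\ge5$ we build an order parameter from the diameter of the largest dual cluster. We show that intermediate values are exponentially unlikely at \emph{all} temperatures at once. Then neither spin updates nor temperature changes can move it.

Several ingredients come from earlier work. The entropy argument in Lemma~\ref{l:start} is the basic estimate for locally stationary distributions \cite{LMRRW}, and \eqref{e:EI} resembles a transport--information inequality \cite{GLWY} restricted to one observable. The annealing weights are those of Jarzynski \cite{Jar} and Neal \cite{Neal}, and the martingale decomposition for SMC is standard \cite{DelMoral,Schweizer}. That annealing needs control only in the direction in which the path moves is the idea behind the action bounds of \cite{GTC,HJLWZ}; see also \cite{HMRW}. Those bounds concern a chain started near equilibrium, whereas a spectral gap requires control from every state. The use of crossing estimates in a recursion over scales is due to Lubetzky and Sly \cite{LS}, and was extended to Potts models in \cite{GL}. Their recursion uses crossings that reach the boundary of a box. Ours uses only crossings of annuli. Boxes of logarithmic size are used at fixed low temperature in \cite{GS}, and topological bottlenecks at $p_c$ appear in \cite{BCT,GL}.

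\section{Non-Asymptotic Bounds from the Energy Inequality}\label{s:bounds}

Throughout this section Assumption~\ref{a} and \eqref{e:nt} hold. In particular $n\Delta^2R^2\le\epsilon^2$. So $\Delta R\le1$ and $e^{-1}\le g_k\le e$.

\begin{lem}\label{l:start}
Let $\alpha=\epsilon^2/(4\beta)$. For all $k<n$ and $x\in\Omega$, we have $P_k^tH(x)\ge\mu_k(H)-h_k-\alpha$.
\end{lem}

\begin{proof}
Let $u_s$ be the density of $P_k^s(x,\cdot)$ with respect to $\mu_k$. The entropy $\mu_k(u_s\log u_s)$ is nonnegative and is at most $D$ at $s=0$. Since $(y-z)(\log y-\log z)\ge4(\sqrt y-\sqrt z)^2$, it decreases at rate at least $4\sE_k(\sqrt{u_s})$. Hence $\int_0^\infty\sE_k(\sqrt{u_s})\,ds\le D/4$. Apply \eqref{e:EI} to $f=\sqrt{u_s}$ and average over $s\le T:=C_*D/(2\alpha)$. This gives
\[
\frac1T\int_0^TP_k^sH(x)\,ds\ge\mu_k(H)-h_k-\frac\alpha2.
\]
As this holds for every $x$, it remains true with $P_k^{t+s}$ in place of $P_k^s$.

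The relative entropy of Poisson$(t)$ with respect to Poisson$(t+s)$ is $s-t\log(1+s/t)\le s^2/(2t)$. By Pinsker's inequality, $|P_k^{t+s}H-P_k^tH|\le RT/(2\sqrt t)$ for $s\le T$. This is at most $\alpha/2$ by \eqref{e:nt}.
\end{proof}

\begin{lem}\label{l:weights}
For all $j\le k\le n$ and all $f$,
\[
\|\hat q_{j,k}1\|_{\sup}\le e^{\Gamma+1},\qquad\|q_{j,k}f\|_{\sup}\le G\|f\|_{\sup},\qquad\prod_{i<n}\|P_i^t(g_i^2)\|_{\sup}\le e^{2\Gamma+\epsilon^2}.
\]
\end{lem}

\begin{proof}
By Jensen's inequality, $g_i\le e^{-\Delta(H-\mu_i(H))}$. Hoeffding's lemma under $P_i^t(x,\cdot)$ and Lemma~\ref{l:start} give, for $m\in\{1,2\}$,
\[
P_i^t(g_i^m)(x)\le\exp\big(m\Delta(h_i+\alpha)+m^2\Delta^2R^2/8\big).
\]
The right sides are at least $1$, and their product over $i<n$ is at most $\exp(m\Gamma+m\epsilon^2/4+m^2\epsilon^2/8)$. This proves the first and third bounds. The second follows from $q_{j,k}f=g_j\,\hat q_{j+1,k}(P_k^tf)$ for $j<k$.
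\end{proof}

\begin{lem}[Heating]\label{l:heat}
For functions $f_0,\dots,f_k$ on $\Omega$, let
\[
\mathcal S=\sum_{j\le k}\sE_j(f_j)+\sum_{j<k}(\mu_j\wedge\mu_{j+1})\big((f_{j+1}-f_j)^2\big).
\]
Then $\mu_k\big((f_k-\mu_0(f_0))^2\big)\le(2n+1)\,G\,(2t+C_*)\,\mathcal S$.
\end{lem}

\begin{proof}
Let $Y_k\sim\mu_k$, and let $Y_j\sim P_j^t(Y_{j+1},\cdot)$ for $j=k-1,\dots,0$. If $Y_{j+1}$ has density $u$ with respect to $\mu_{j+1}$, then by reversibility $Y_j$ has density $P_j^t(g_ju)$ with respect to $\mu_j$. So $Y_j$ has density $\hat q_{j,k}1\le e^{\Gamma+1}$. Since $\mu_{j+1}\le e\mu_j$, the law of $Y_{j+1}$ is at most $G\,(\mu_j\wedge\mu_{j+1})$. Now write
\[
f_k(Y_k)-\mu_0(f_0)=\sum_{j<k}(f_{j+1}-f_j)(Y_{j+1})+\sum_{j<k}\big(f_j(Y_{j+1})-f_j(Y_j)\big)+\big(f_0(Y_0)-\mu_0(f_0)\big).
\]
The second moments of the three kinds of terms are at most
\[
G\,(\mu_j\wedge\mu_{j+1})\big((f_{j+1}-f_j)^2\big),\qquad2G\langle f_j,(I-P_j^t)f_j\rangle_{\mu_j}\le2tG\,\sE_j(f_j),\qquad GC_*\,\sE_0(f_0).
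\]
There are $2k+1$ terms, so Cauchy--Schwarz completes the proof.
\end{proof}

\section{Local Poincar\'e Inequalities}\label{s:local}

In this section $q\ge2$ and $b\ge0$ are arbitrary. For an integer $r\ge1$ define, on $\Z^2$,
\[
\theta_r=\phi_{\La_{2r}}^1\big(\cC(\La_r)\subset\La_{2r}\big).
\]
On the torus, let $v_r(f)=\max_uV_{\La_r(u)}(f)$.

\begin{lem}\label{l:base}
$v_2(f)\le e^{60b}L^2\,\sE(f)$.
\end{lem}

\begin{proof}
At most $60$ edges meet $\La_2(u)$. So, given the outside spins, the probabilities of any two configurations in $\La_2(u)$ differ by a factor of at most $e^{60b}$. The Efron--Stein inequality for the uniform measure and the Holley--Stroock comparison give $V_{\La_2(u)}(f)\le e^{60b}\sum_vV_{\{v\}}(f)$.
\end{proof}

\begin{lem}[Doubling]\label{l:double}
For every $r\ge1$, $\ v_{4r}(f)\le162^2\,\theta_r^{-81}\,v_{2r}(f)$.
\end{lem}

\begin{proof}
If $4r+1\ge L$, then balls of radius $2r$ cover $\T$ and there is nothing to prove. Otherwise the wired measure on such a ball is the same as in $\Z^2$.

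Fix $\La=\La_{4r}(u)$. We bring together two configurations that differ only in $\La$ by $81$ stationary updates in balls of radius $2r$. Let $u_1,\dots,u_{81}$ be the points $u+2rz$ with $z\in\{-4,\dots,4\}^2$. Put $S_j=\La_r(u_j)$ and $B_j=\La_{2r}(u_j)$. The sets $S_j$ cover $\La^+=\La_{9r}(u)$. Call $j$ \emph{outer} if $u_j$ is at distance more than $6r+1$ from $u$, and \emph{inner} otherwise. For outer $j$, neither $B_j$ nor its neighbors meet $\La$. For inner $j$, we have $B_j\subset\La^+$. Order the indices so that the outer ones come first.

\emph{The updates.} Update $j$ acts on a pair $(\sigma,\omega)$. Let $F=\cC(S_1\cup\dots\cup S_{j-1})$. Let $\mathcal G_j$ be the $\sigma$-algebra generated by $F$, the spins on $F$, the edges in $E_F$, the spins outside $B_j$ and the edges outside $E_{B_j}$. The update resamples $(\sigma,\omega)$ from $\bP(\cdot\mid\mathcal G_j)$.

The event that $F$ equals a given set depends only on the edges meeting that set, and all edges leaving $F$ are closed. So the update draws the spins in $B_j\setminus F$ and the edges in $E_{B_j}\setminus E_F$ from the Edwards--Sokal measure of the graph $\T\setminus F$, given the spins $\tau$ outside $B_j$. Call this law $\bP^\tau$. The update preserves $\bP$. Since $\mathcal G_j$ contains the spins outside $B_j$, a stationary update $X\to X'$ satisfies
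\begin{equation}\label{e:step}
\E\big[(f(X)-f(X'))^2\big]=2\,\E[\Var(f\mid\mathcal G_j)]\le2V_{B_j}(f)\le2v_{2r}(f).
\end{equation}

\emph{A minorization.} Fix $F$. The \emph{record} of the update is the set $A=\cC(S_j\setminus F)$, together with its spins and its set $w$ of open edges. Call the record \emph{good} if $A\subset B_j$. Consider a possible good record $\rho$. Closing the edges of $w$ is a bijection from configurations with record $\rho$ to configurations that have the same spins on $A$ and no open edge meeting $A$. Given that no open edge meets $A$, the spins on $A$ are uniform. Therefore
\[
\bP^\tau(\text{record}=\rho)=q^{-|A|}\Big(\frac p{1-p}\Big)^{|w|}\,\bP^\tau(\text{no open edge meets }A).
\]
The last event is decreasing. By \eqref{e:dom} on the graph $\T\setminus F$, its probability is smallest when $\tau$ is monochromatic. So $\bP^\tau(\text{record}=\rho)\ge m_F(\rho)$ for every $\tau$, where $m_F(\rho)$ is the value for monochromatic $\tau$. For such $\tau$, the edges have the law $\phi_{B_j}^1$ conditioned on the edges of $E_{B_j}\cap E_F$ being closed. By FKG,
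\begin{equation}\label{e:minor}
\sum_{\rho\text{ good}}m_F(\rho)\ge\theta_r.
\end{equation}

\emph{The coupling.} Let $X_0$ and $Y_0$ have law $\bP$, share their spins outside $\La$, and be conditionally independent given those spins. Then $\E[(f(X_0)-f(Y_0))^2]=2V_\La(f)$. Apply updates $1,\dots,81$ to both, obtaining $X_j$ and $Y_j$. We couple the updates so that, as long as every step has succeeded, the two copies have the same set $F$ with the same spins on it.

At an outer step the copies have the same spins outside $\La$, so the two laws $\bP^\tau$ coincide. We use the same sample in both, and declare success if the record is good. The spins still agree outside $\La$. At an inner step we give both copies the same good record $\rho$ with probability $m_F(\rho)$ for each $\rho$, and declare success in that case. After a failure the copies are updated independently. By \eqref{e:minor}, all steps succeed with probability at least $\theta_r^{81}$, whatever $X_0$ and $Y_0$ are.

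On this event the final spins agree on $\La^+$, which is covered by the common clusters. They agree outside $\La^+$ because inner steps change no spin there. So $f(X_0)-f(Y_0)$ is, up to signs, the sum of the $162$ increments of $f$ along the two copies. Each copy is stationary on its own, so Cauchy--Schwarz and \eqref{e:step} give
\[
2\theta_r^{81}V_\La(f)\le\E\big[(f(X_0)-f(Y_0))^2\,\one_{\text{success}}\big]\le162^2\cdot2v_{2r}(f).\qedhere
\]
\end{proof}

\section{The Energy Inequality for \texorpdfstring{$q\le4$}{q<=4}}\label{s:energy}

Here $q\in\{2,3,4\}$, and $c,C$ denote positive absolute constants. We use two published results.

\begin{enumerate}
\item[(F1)] \emph{Crossing estimates at criticality} \cite{DST}, combined with FKG and monotonicity in $p$. There are $c_0>0$ and $r_0$ such that the following holds for $r\ge r_0$ and $p\ge p_c$. Given all edges outside the annulus $\La_{2r}\setminus\La_{3r/2}$, this annulus contains an open circuit around the origin with probability at least $c_0$. For $p\le p_c$ the same holds for dual circuits.
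\item[(F2)] \emph{The Russo--Seymour--Welsh theorem of} \cite{KST}. For every aspect ratio there is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. Consider a bond percolation measure that satisfies FKG and is invariant under the symmetries of $\Z^2$. If it crosses a rectangle of that aspect ratio in the short direction with probability $x$, then it crosses the rectangle in the long direction with probability at least $\psi(x)$.
\end{enumerate}

We may take $r_0$ large. For an edge $e$ at the origin, let $\delta_s=\phi_{\La_s}^1(e\text{ open})-\phi_{\La_s}^0(e\text{ open})$. The next lemma says that $\theta_r$ starts to decay only at the scale where $\delta_s$ starts to decay exponentially. Near-critical estimates of this kind are developed in \cite{DCM}. We include a proof of the form we need.

\begin{lem}\label{l:length}
For every $b\ge0$ there is $\ell\in[\frac1{1+b},\infty]$, with $\ell=\infty$ for $b\le\beta_c$, such that for all $r,s\ge1$,
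\[
\theta_r\ge c\,e^{-Cr/\ell},\qquad\delta_s\le Ce^{-cs/\ell}.
\]
\end{lem}

\begin{proof}
Closing the $8r+4$ edges that leave $\La_r$ shows that
\begin{equation}\label{e:fe}
\theta_r\ge e^{-12br}.
\end{equation}
Given the outermost open circuit of $\La_s\setminus\La_1$ around the origin, the edges inside it have a wired law, which dominates $\phi_{\La_s}^1$. So $\delta_s$ is at most the $\phi_{\La_s}^0$-probability that there is no such circuit. Hence
\begin{equation}\label{e:infl}
\delta_s\le\phi_{\La_s}^0\big(\text{a dual path joins $[-2,2]^2$ to distance $s$}\big).
\end{equation}

\emph{Case $b\le\beta_c$.} Take $\ell=\infty$. Then $\theta_r\ge c$ by (F1) and \eqref{e:fe}, and the bound on $\delta_s$ is trivial.

\emph{Case $b\ge6$.} Take $\ell=1/b$. The bound on $\theta_r$ is \eqref{e:fe}. Since $3q\le e^{b/2}$, counting paths in \eqref{e:infl} gives $\delta_s\le C(3qe^{-b})^{s-2}\le Ce^{-bs/4}$ for $s\ge4$. For $s<4$, use $\delta_s\le qe^{-b}$.

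\emph{Case $\beta_c<b<6$.} Let $r\ge r_0$, and let $A$ be a decreasing event that depends only on $E_{\La_{3r/2}}$. Given $A$, the circuit in (F1) exists with probability at least $c_0$. Given the outermost such circuit, $A$ has probability at most $\phi_{\La_{2r}}^1(A)$. Therefore
\begin{equation}\label{e:ratio}
c_0\,\phi_{\La_{2r}}^0(A)\le\phi_{\La_{2r}}^1(A)\le\phi^0(A)\le\phi_{\La_{2r}}^0(A).
\end{equation}
Let $X_r$ be the event that a dual path crosses the annulus between $[-r,r]^2$ and $[-4r/3,4r/3]^2$. Let $\ell$ be the least integer $r\ge r_0$ with $\phi_{\La_{2r}}^0(X_r)\le16^{-25}$, or $\infty$ if there is none.

For $r_0\le r<\ell$, \eqref{e:ratio} gives $\phi^0(X_r)\ge c$. So the four rectangles that make up the annulus each have a short dual crossing with probability at least $c$. By (F2) for the dual configuration and by FKG, the annulus contains a dual circuit with $\phi^0$-probability at least $c$. A second use of \eqref{e:ratio} gives $\theta_r\ge c$. For $r<r_0$ the same follows from \eqref{e:fe}.

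For $r\ge\ell$, put $\rho=\lfloor\ell/2\rfloor$ and cover the boundary of $\La_r$ by $O(r/\ell)$ balls $\La_\rho(x)$ centered on it. If $\cC(\La_\rho(x))\subset\La_{2\rho}(x)$ for each of them, then $\cC(\La_r)\subset\La_{2r}$. By FKG, $\theta_r\ge\theta_\rho^{Cr/\ell}\ge e^{-Cr/\ell}$.

It remains to bound $\delta_s$, and we may assume $s\ge10\ell$. Tile the plane by the squares $x+[-\ell,\ell]^2$ with $x\in2\ell\Z^2$. Call a tile bad if the translate of $X_\ell$ by $x$ occurs. The dual path in \eqref{e:infl} yields a chain of $m=\lceil s/(4\ell)\rceil$ distinct bad tiles, starting at the origin, in which consecutive tiles touch and each $\La_{2\ell}(x)$ lies in $\La_s$. There are at most $8^m$ chains. Each contains at least $m/25$ tiles whose edge sets $E_{\La_{2\ell}(x)}$ are disjoint. Given the edges outside its own set, such a tile is bad with probability at most $16^{-25}$. So $\delta_s\le8^m16^{-m}=2^{-m}$.
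\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:energy}]
Write $\pi=\pi_b$ and $\lambda=\log(L/h)>1$. If $b\ge4\lambda$, then $\pi(H)\le2L^2qe^{-b}\le h$, because every bichromatic edge is closed. Since $H\ge0$, the claim follows. So assume $b<4\lambda$, which gives $1/\ell\le5\lambda$.

Let $\kappa$ be a large absolute constant. Let $s$ be the least power of two with $s\ge2$ and $s\ge\min\{L,\kappa\ell\lambda\}$. Then $s\le2L$ and $s/\ell\le C\lambda$. Apply Lemma~\ref{l:base}, then Lemma~\ref{l:double} for $r=1,2,4,\dots,s/4$, and bound $\theta_r$ by Lemma~\ref{l:length}. This gives
\begin{equation}\label{e:localPI}
v_s(f)\le e^{60b}L^2\exp\big(C\log s+Cs/\ell\big)\,\sE(f)\le e^{C\lambda}\,\sE(f).
\end{equation}

For an edge $e=uv$, let $U=\La_s(u)$, $I_e=\one\{\sigma_u=\sigma_v\}$ and $\bar I_e=\pi(I_e\mid\sigma_{\T\setminus U})$. Put $\alpha=h/(4L^2)$. We claim that, for all outside spins,
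\begin{equation}\label{e:oneside}
\bar I_e\le\pi(I_e)+\alpha.
\end{equation}
This is trivial if $U=\T$. Otherwise $2s+1<L$, so $s\ge\kappa\ell\lambda$. In particular $\ell<\infty$ and $p>1/2$. By \eqref{e:dom},
\[
p\bar I_e=\bP(e\text{ open}\mid\sigma_{\T\setminus U})\le\phi_{\La_s}^1(e\text{ open}),\qquad p\,\pi(I_e)=\phi_\T(e\text{ open})\ge\phi_{\La_s}^0(e\text{ open}).
\]
So $\bar I_e-\pi(I_e)\le2\delta_s\le Ce^{-c\kappa\lambda}$, which is at most $\alpha$ for large $\kappa$. This proves \eqref{e:oneside}.

Apply \eqref{e:cov} conditionally on $\sigma_{\T\setminus U}$, with $\psi=I_e$. It gives $\pi(f^2(I_e-\bar I_e))\le\alpha\pi(f^2)+v_s(f)/\alpha$. Since $\pi(H)-H=\sum_e(I_e-\pi(I_e))$, we obtain
\[
\pi\big(f^2(\pi(H)-H)\big)\le2L^2\Big(2\alpha\,\pi(f^2)+\frac{v_s(f)}\alpha\Big)=h\,\pi(f^2)+\frac{8L^4}h\,v_s(f).
\]
Now use \eqref{e:localPI}.
\end{proof}

\section{A Bottleneck for \texorpdfstring{$q\ge5$}{q>=5}}\label{s:bottleneck}

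Here $q\ge5$, $L$ is large, and constants depend on $q$. We write $\phi_{\T,p}$ to show the dependence on $p$. Let $m(\omega)$ and $m^*(\omega)$ be the largest diameters of an open cluster and of a dual cluster. We use the following facts.

\begin{enumerate}
\item[(F3)] \emph{Discontinuity} \cite{DGHMT}. At $p_c$ we have $\phi^0\ne\phi^1$ and $\phi^0(\cC(0)\not\subset\La_r)\le Ce^{-cr}$. The two measures are stochastically ordered and dual to each other, so $\phi^0(e\text{ open})<1/2$.
\item[(F4)] \emph{Sharpness} \cite{DRT}. For $p<p_c$, the $\phi_{\La_r}^1$-probability that the origin is joined to the boundary is at most $e^{-c(p)r}$. By duality and a union bound, $\phi_{\T,p}(m^*>L/10)\le e^{-c(p)L}$ for fixed $p>p_c$.
\item[(F5)] \emph{Duality on the torus} (see \cite{BDC,BCT}). By Euler's formula, the law of the dual configuration under $\phi_{\T,p}$ has density between $q^{-2}$ and $q^2$ with respect to $\phi_{\T,p^*}$. Here $p\mapsto p^*$ is decreasing and fixes $p_c$. If $m^*\le L/4$, then all dual cycles are contractible, and exactly one open cluster contains non-contractible cycles. We call it the \emph{winding cluster}.
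\end{enumerate}

\begin{lem}\label{l:small}
Let $F\subset\T$ and $S\subset\La_{L/3}(x)\setminus F$. Let $\Psi\ge0$ be an increasing function of the open subgraph $\cC(S)$. Then for $p\le p_c$,
\[
\phi_{\T\setminus F,p}\big(\Psi\,\one\{\cC(S)\subset\La_{L/3}(x)\}\big)\le\phi_{p_c}^0(\Psi),
\]
where on the right $S$ is viewed as a subset of $\Z^2$.
\end{lem}

\begin{proof}
On any finite graph, the probability that $\cC(S)$ has vertex set $A$, open edges $w$ and $k$ clusters is
\[
\Big(\frac p{1-p}\Big)^{|w|}q^{k-|A|}\,\phi(\text{no open edge meets }A).
\]
Let $A\subset\La_{L/3}(x)$. Replacing $\T\setminus F$ by its subgraph $\La_{L/3+1}(x)\setminus F$ can only increase the last factor. That subgraph embeds in $\Z^2$, so its random-cluster measure is dominated by $\phi_{p_c}^0$.
\end{proof}

Let $W=\{L/30\le m^*\le L/4\}$ and $\zeta=\sup_{0\le p<1}\phi_{\T,p}(W)$.

\begin{lem}\label{l:W}
$\zeta\le e^{-cL}$.
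\end{lem}

\begin{proof}
\emph{Step 1: $p\ge p_c$.} Apply Lemma~\ref{l:small} with $S=\{x\}$, use (F3), and sum over $x$. This gives $\phi_{\T,p}(L/30\le m\le L/4)\le e^{-cL}$ for all $p\le p_c$. By (F5), $\phi_{\T,p}(W)\le e^{-cL}$ for all $p\ge p_c$.

\emph{Step 2: the number of open edges at $p_c$.} We show that for some $\gamma>0$,
\begin{equation}\label{e:LD}
\phi_{\T,p_c}\big(m^*\le L/4,\ |\omega|\le(1+\gamma)L^2\big)\le e^{-cL}.
\end{equation}
Let $Q$ be an $s\times s$ square in $\Z^2$, and let $Y$ be the number of open edges of $\cC(Q)$ under $\phi_{p_c}^0$. By (F3), $\E Y\le2s^2\phi^0(e\text{ open})+Cs$. So we can fix $s$ and $\gamma>0$ with $\E Y\le(1-3\gamma)s^2$. Also $\bP(Y>y)\le Ce^{-c\sqrt y}$ by (F3).

Put $\tilde Y=\min\{Y,2L^2\}$ and $\lambda=\kappa/L$, so that $\lambda\tilde Y\le\kappa\sqrt{2Y}$. For a small constant $\kappa>0$,
\[
\E e^{\lambda\tilde Y}\le1+\lambda\E Y+\lambda^2\,\E\big[Y^2e^{\kappa\sqrt{2Y}}\big]\le\exp\big(\lambda(1-3\gamma)s^2+C\lambda^2\big).
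\]
Cover $\T$ by $\lceil L/s\rceil^2$ translates of $Q$, and reveal their clusters one square at a time. Given the revealed set $F$, the rest of $\omega$ has law $\phi_{\T\setminus F}$. On the event $m\le L/4$, the new clusters stay within distance $L/3$ of a vertex of the current square. Applying Lemma~\ref{l:small} at each step gives
\[
\phi_{\T,p_c}\big(e^{\lambda|\omega|}\one\{m\le L/4\}\big)\le\big(\E e^{\lambda\tilde Y}\big)^{\lceil L/s\rceil^2}\le e^{\kappa(1-3\gamma)L+C}.
\]
By Markov's inequality, $\phi_{\T,p_c}(m\le L/4,\ |\omega|\ge(1-\gamma)L^2)\le e^{-2\gamma\kappa L+C}$. The dual configuration has $2L^2-|\omega|$ edges, so (F5) gives \eqref{e:LD}.

\emph{Step 3: $p<p_c$.} Define $z>0$ by $\frac p{1-p}=e^{-z}\frac{p_c}{1-p_c}$. By (F5), $\phi_{\T,p_c}(|\omega|\le L^2)\ge1/(1+q^2)$. Hence
\begin{equation}\label{e:tilt}
\frac{\phi_{\T,p}(\omega)}{\phi_{\T,p_c}(\omega)}=\frac{e^{-z|\omega|}}{\phi_{\T,p_c}(e^{-z|\omega|})}\le(1+q^2)\,e^{z(L^2-|\omega|)}.
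\end{equation}
Let $c_1$ be a constant that works in both Step 1 and \eqref{e:LD}, and put $z_0=c_1/(2L)$. For $z\le z_0$, Step 1 and \eqref{e:tilt} give $\phi_{\T,p}(W)\le(1+q^2)e^{-c_1L/2}$. For $z=z_0$, split according to whether $|\omega|\le(1+\gamma)L^2$. Then \eqref{e:LD} and \eqref{e:tilt} give
\[
\phi_{\T,p}(m^*\le L/4)\le(1+q^2)\big(e^{-c_1L/2}+e^{-\gamma c_1L/2}\big).
\]
The event $\{m^*\le L/4\}$ is increasing and contains $W$, so this bound covers all smaller $p$ as well.
\end{proof}

We now turn this into functions of the spins. For a set $J$ of colors, let $O_J$ be the event that $m^*\le L/10$ and the winding cluster has a color in $J$. Given any ladder, define
\[
f_k^J(\sigma)=\bP_{\beta_k}(O_J\mid\sigma)\in[0,1],
\]
where $\bP_b$ is the Edwards--Sokal measure at inverse temperature $b$. Note that $f_0^J=0$.

\begin{lem}\label{l:test}
Write $f_k=f_k^J$.
\begin{enumerate}
\item If $X\sim\mu_k$ and $X'\sim K_k(X,\cdot)$, then $\E|f_k(X)-f_k(X')|\le2\zeta$. In particular $\sE_k(f_k)\le\zeta$.
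\item $\mu_k(f_k(1-f_k))\le L^2\zeta$.
\item $\sum_{k<n}(\mu_k\wedge\mu_{k+1})(|f_{k+1}-f_k|)\le2L^2\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\sigma$, the set $\omega$ is a Bernoulli$(p)$ subset of the monochromatic edges, and $O_J$ is increasing in $\omega$. Suppose $\omega\in O_J$ and $\omega^\circ\notin O_J$, where $\omega^\circ$ is obtained from $\omega$ by closing some edges at one vertex. Then $m^*(\omega^\circ)>L/10$, since otherwise its winding cluster would lie in that of $\omega$ and have the same color. The closure merges only dual clusters that contain faces at that vertex, so $m^*(\omega^\circ)\le2m^*(\omega)+1$. It follows that both $\omega$ and $\omega^\circ$ lie in $W$. In particular, $W$ occurs whenever some edge is pivotal for $O_J$.

(1) Let $\sigma$ and $\sigma'$ differ only at $v$, and let $\omega^\circ$ be $\omega$ with all four edges at $v$ closed. The probability that $\omega^\circ\in O_J$ is the same given $\sigma$ as given $\sigma'$. So $|f_k(\sigma)-f_k(\sigma')|\le\bP(W\mid\sigma)+\bP(W\mid\sigma')$. Now take expectations.

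(2) We have $f_k(1-f_k)=\Var(\one_{O_J}\mid\sigma)$. By the Efron--Stein inequality this is at most $\frac14\sum_e\bP(e\text{ pivotal}\mid\sigma)\le L^2\,\bP(W\mid\sigma)$.

(3) By Russo's formula, $0\le\frac d{dp}\bP_b(O_J\mid\sigma)\le2L^2\,\bP_b(W\mid\sigma)$. The normalizing constant is log-convex in $b$, so $\pi_b(\sigma)$ is log-concave in $b$. Hence $\mu_k\wedge\mu_{k+1}\le\pi_b$ for $b\in[\beta_k,\beta_{k+1}]$. The sum is therefore at most $2L^2\int_0^1\phi_{\T,p}(W)\,dp$.
\end{proof}

\section{Proof of Main Results}\label{s:proofs}

Let $\nu_k^N=(\hat Z_k/Z_k)\,\eta_k^N$, and let $\mathcal F_k$ be generated by the run of SMC up to the particles $\xi_k^i$. The ratio $\hat Z_k/Z_k=\prod_{j<k}\eta_j^N(g_j)$ is $\mathcal F_{k-1}$-measurable. Given $\mathcal F_{k-1}$, the particles at level $k$ are independent and identically distributed, and $\E[\nu_k^N(f)\mid\mathcal F_{k-1}]=\nu_{k-1}^N(q_{k-1,k}f)$. By induction, for every ladder and every $i$,
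\begin{equation}\label{e:unbiased}
\E\Big[\frac{\hat Z_k}{Z_k}f(\xi_k^i)\Big]=\mu_k(f)\quad(k\ge0),\qquad\E\Big[\frac{\hat Z_k}{Z_k}f(\hat\xi_k^i)\Big]=\mu_k(f)\quad(k\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:general}]
\emph{SMC.} The sequence $\nu_j^N(q_{j,k}f)$, $0\le j\le k$, is a martingale with mean $\mu_k(f)$. By Lemma~\ref{l:weights}, its $j$th increment has conditional variance at most $(\hat Z_j/Z_j)^2G^2\|f\|_{\sup}^2/N$. With $v=\max_j\E[(\hat Z_j/Z_j)^2]<\infty$, this gives
\[
\E\big[(\nu_k^N(f)-\mu_k(f))^2\big]\le\frac{(n+1)G^2v}N\|f\|_{\sup}^2.
\]
Taking $f=1$ yields $v\le1+v/2$. So $v\le2$, which proves the first bound. For $\bar f=f-\mu_k(f)$, we have $\eta_k^N(\bar f)=\nu_k^N(\bar f)+(1-\hat Z_k/Z_k)\,\eta_k^N(\bar f)$. Each of the two terms has second moment at most $2(n+1)G^2\|\bar f\|_{\sup}^2/N$, which proves the second bound.

\emph{Simulated tempering.} Let $f_k=F(\cdot,k)$. Then $\Var(F)\le\sum_kc_k\,\mu_k((f_k-\mu_0(f_0))^2)$. Apply Lemma~\ref{l:heat}, noting that $\mathcal S\le2(n+1)\sE_{\rm ST}(F)$.

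\emph{Parallel tempering.} Let $F_k=\Pi(F\mid x_k,\dots,x_n)$. By orthogonality of martingale increments,
\begin{equation}\label{e:ES}
\Var_\Pi(F)=\sum_{k\le n}\E_{x_{>k}}\Var_{\mu_k}\big(F_k(\cdot,x_{>k})\big).
\end{equation}
Fix $k$ and $x_{>k}$. Let $U_i\sim\mu_i$, $i<k$, be independent, and for $j\le k$ put
\[
f_j(y)=\E\,F(U_0,\dots,U_{j-1},y,U_j,\dots,U_{k-1},x_{>k}).
\]
Then $f_k=F_k(\cdot,x_{>k})$. Let $\rho_j(x)=\prod_{i=j}^{k-1}g_i(x_{i+1})^{-1}$, the density that accounts for the shifted coordinates. Then
\[
f_j(y)=\Pi\big(\rho_jF\mid x_j=y,\,x_{>k}\big),\qquad f_{j+1}(y)=\Pi\big(\rho_j(x)F(x^{(j)})\mid x_j=y,\,x_{>k}\big)\quad(j<k).
\]
The function $\rho_j$ depends on neither $x_j$ nor $x_{>k}$. By Hoeffding's lemma,
\[
\Pi(\rho_j^2)=\prod_{i=j}^{k-1}\mu_i(e^{\Delta H})\,\mu_i(e^{-\Delta H})\le e^{n\Delta^2R^2/4}\le2.
\]
Cauchy--Schwarz, applied to $f_j(y)-f_j(y')$ and to $f_{j+1}(y)-f_j(y)$, therefore gives
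\[
\sE_j(f_j)\le2\,\Pi\big(\sE_j(F)\mid x_{>k}\big),\qquad\mu_j\big((f_{j+1}-f_j)^2\big)\le2\,\Pi\big((F(x^{(j)})-F(x))^2\mid x_{>k}\big).
\]
Every exchange is accepted with probability at least $e^{-\Delta R}\ge1/e$. So $\E_{x_{>k}}\mathcal S\le4e\,\sE_{\rm PT}(F)$. Lemma~\ref{l:heat} and \eqref{e:ES} now bound the relaxation time by $4e(n+1)(2n+1)G(2t+C_*)$, and $8e<22$.

\emph{Simulated annealing.} For $N=1$, let $w=\hat Z_n/Z_n=\prod_{k<n}g_k(\xi_k^1)$. By \eqref{e:unbiased}, $\E w=1$ and the total variation distance is at most $\frac12\E|w-1|\le\frac12(\E w^2-1)^{1/2}$. Since $\mu_0P_0^t=\mu_0$, the last bound of Lemma~\ref{l:weights} gives $\E w^2\le e^{2\Gamma+\epsilon^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fast}]
We have $R=2L^2$ and $D\le L^2(\log q+2\beta)$. At level $0$ the Efron--Stein inequality gives $\Var_{\mu_0}(f)\le L^2\sE_0(f)$. Apply Proposition~\ref{p:energy} with $h=\min\{1,\epsilon^2/(4\beta)\}$. Then Assumption~\ref{a} holds with $C_*=\max\{L^2,(L/h)^{a_0}\}$ and $\Gamma\le\epsilon^2/4$. So $G\le e^3$, and $n$, $C_*$, $D$ and the least $t$ allowed by \eqref{e:nt} are all bounded by a fixed power of $L(1+\beta)/\epsilon$.

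Part (1) follows from Theorem~\ref{t:general}(1), with Chebyshev's inequality and a union bound over $k$. Part (2) follows from Theorem~\ref{t:general}(2), since both chains have $\log(1/\pi_{\min})\le(n+1)D+\log(2n+2)$. Part (3) follows from Theorem~\ref{t:general}(3), since $e^{3\epsilon^2/2}-1\le4\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
By Lemma~\ref{l:W} and (F4), there is $c_2=c_2(q,\beta)>0$ such that $\zeta$ and $\bP_\beta(m^*>L/10)$ are both at most $e^{-c_2L}$. We take $c=c_2/6$.

\emph{Tempering.} Let $f_k=f_k^{\{1\}}$. By symmetry of the colors, $\mu_n(f_n)\to1/q$ as $L\to\infty$. Lemma~\ref{l:test}(2) then gives $\Var_{\mu_n}(f_n)\ge1/(2q)$ for large $L$.

For simulated tempering take $F(\sigma,k)=f_k(\sigma)$. Its variance is at least $c_n/(2q)\ge1/(4q(n+1))$. By Lemma~\ref{l:test}, $\sE_{\rm ST}(F)\le(1+2L^2)\zeta$.

For parallel tempering take $F(x)=\sum_kf_k(x_k)$, whose variance is at least $1/(2q)$. Put $d_k=|f_{k+1}-f_k|\le1$. Then $(F(x^{(k)})-F(x))^2\le2d_k(x_k)+2d_k(x_{k+1})$. Under the measure $\min\{\Pi(x),\Pi(x^{(k)})\}$, the marginals of $x_k$ and $x_{k+1}$ are each at most $\mu_k\wedge\mu_{k+1}$. So Lemma~\ref{l:test} gives $\sE_{\rm PT}(F)\le(n+1+4L^2)\zeta$. In both cases $\Var(F)/\sE(F)\ge e^{cL}$ for large $L$.

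\emph{SMC.} Now let $f_k=f_k^J$ with $J=\{1,\dots,q\}$, and again put $d_k=|f_{k+1}-f_k|$. Let $\mathcal V$ be the sum, over all particles $i$ and levels $k$, of three quantities:
\begin{itemize}
\item the total variation of $f_k$ along the Glauber path from $\hat\xi_k^i$ to $\xi_k^i$;
\item $(d_k\one\{\mu_k\le\mu_{k+1}\})(\xi_k^i)$;
\item $(d_k\one\{\mu_k>\mu_{k+1}\})(\hat\xi_{k+1}^i)$.
\end{itemize}
Follow the ancestral line of $\xi_n^1$. The value of $f_k$ along it starts at $f_0=0$, and each of its changes is counted in $\mathcal V$. Therefore
\[
1\le\mathcal V+(1-f_n(\xi_n^1)).
\]
Let $A$ be the event that $\hat Z_k>e^{-cL}Z_k$ for all $k$. Multiply the last display by $\one_A$. In each term, use $\one_A\le e^{cL}\hat Z_k/Z_k$, where $k$ is the level of the particle in that term. By \eqref{e:unbiased}, under the measure weighted by $\hat Z_k/Z_k$, each Glauber path at level $k$ is stationary, and it makes $t$ steps on average. Lemma~\ref{l:test} then gives
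\[
\bP(A)\le e^{cL}\big(2Nnt\,\zeta+2NL^2\zeta+\bP_\beta(m^*>L/10)\big).
\]
Since $N,n,t\le e^{cL}$ and $c_2=6c$, this is at most $e^{-cL}$ for large $L$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDC} V. Beffara and H. Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153, 2012.

\bibitem{BR} N. Bhatnagar and D. Randall. Simulated tempering and swapping on mean-field models. \emph{J. Stat. Phys.} 164, 2016.

\bibitem{BCT} C. Borgs, J. Chayes and P. Tetali. Tight bounds for mixing of the Swendsen--Wang algorithm at the Potts transition point. \emph{Probab. Theory Related Fields} 152, 2012.

\bibitem{DelMoral} P. Del Moral. \emph{Feynman--Kac Formulae}. Springer, 2004.

\bibitem{DDJ} P. Del Moral, A. Doucet and A. Jasra. Sequential Monte Carlo samplers. \emph{J. R. Stat. Soc. Ser. B} 68, 2006.

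\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 2021.

\bibitem{DCM} H. Duminil-Copin and I. Manolescu. Planar random-cluster model: scaling relations. \emph{Forum Math. Pi} 10, e23, 2022.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 2019.

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349, 2017.

\bibitem{GG} S. Ganguly and R. Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180, 2026.

\bibitem{GLR} R. Ge, H. Lee and A. Risteski. Simulated tempering Langevin Monte Carlo II: an improved proof using soft Markov chain decomposition. arXiv:1812.00793.

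\bibitem{Geyer} C. J. Geyer. Markov chain Monte Carlo maximum likelihood. In \emph{Proc. 23rd Symposium on the Interface}, 1991.

\bibitem{GL} R. Gheissari and E. Lubetzky. Mixing times of critical two-dimensional Potts models. \emph{Comm. Pure Appl. Math.} 71, 2018.

\bibitem{GS} R. Gheissari and A. Sinclair. Low-temperature Ising dynamics with random initializations. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{Grimmett} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao. Transportation-information inequalities for Markov processes. \emph{Probab. Theory Related Fields} 144, 2009.

\bibitem{GTC} W. Guo, M. Tao and Y. Chen. Provable benefit of annealed Langevin Monte Carlo for non-log-concave sampling. In \emph{ICLR}, 2025.

\bibitem{HIS} R. Han, G. Iyer and D. Slep\v cev. Time-complexity of sampling from a multimodal distribution using sequential Monte Carlo. arXiv:2508.02763.

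\bibitem{HJLWZ} Y. He, T. Jiang, Z. Lei, S. Wang and C. Zhang. Understanding simulated annealing: from weak Poincar\'e inequalities to a discrete optimal transport framework. arXiv:2605.05877, 2026.

\bibitem{HMRW} B. Huang, S. Mohanty, A. Rajaraman and D. X. Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. In \emph{STOC}, 2025.

\bibitem{Jar} C. Jarzynski. Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.} 78, 1997.

\bibitem{KST} L. K\"ohler-Schindler and V. Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172, 2023.

\bibitem{LSG} H. Lee and M. Santana-Gijzen. Convergence bounds for Sequential Monte Carlo on multimodal distributions using soft decomposition. arXiv:2405.19553, 2024.

\bibitem{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. arXiv:2405.20849, 2024.

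\bibitem{LS} E. Lubetzky and A. Sly. Critical Ising on the square lattice mixes in polynomial time. \emph{Comm. Math. Phys.} 313, 2012.

\bibitem{MZ} N. Madras and Z. Zheng. On the swapping algorithm. \emph{Random Structures Algorithms} 22, 2003.

\bibitem{MP} E. Marinari and G. Parisi. Simulated tempering: a new Monte Carlo scheme. \emph{Europhys. Lett.} 19, 1992.

\bibitem{MS} J. Mathews and S. C. Schmidler. Finite sample complexity of sequential Monte Carlo estimators on multimodal target distributions. arXiv:2208.06672.

\bibitem{Neal} R. M. Neal. Annealed importance sampling. \emph{Stat. Comput.} 11, 2001.

\bibitem{PJT} D. Paulin, A. Jasra and A. Thiery. Error bounds for sequential Monte Carlo samplers for multimodal distributions. \emph{Bernoulli} 25, 2019.

\bibitem{Rudzis} P. Rudzis. Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551, 2026.

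\bibitem{Schweizer} N. Schweizer. Non-asymptotic error bounds for sequential MCMC methods in multimodal settings. arXiv:1205.6733, 2012.

\bibitem{Son} S. Son. Rapid convergence of tempering chains to multimodal Gibbs measures. arXiv:2604.04823, 2026.

\bibitem{Ullrich} M. Ullrich. Swendsen--Wang is faster than single-bond dynamics. \emph{SIAM J. Discrete Math.} 28, 2014.

\bibitem{WSH} D. B. Woodard, S. C. Schmidler and M. Huber. Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions. \emph{Ann. Appl. Probab.} 19, 2009.

\end{thebibliography}

\end{document}
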